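\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Mc}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\title{Optimal Bounds on the Stress Concentration Caused by Small Inclusions of Any Number and Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A thin fiber placed between two thick ones can raise the shear stress in a composite far above its value for the pair. We determine how large this effect can be for any number of perfectly conducting inclusions, of any sizes and in any position, in $\RR^n$, $n\ge2$. The bound is explicit in the sizes and the smallest gap, and it is attained for every choice of them. For three inclusions in two or three dimensions we obtain the exact leading term of the potential differences. It shows that the rate found by Lim and Yun for radii $r\ll R$ holds precisely when the gaps are $O(r^2/R)$. For inclusions with a common axis of symmetry we give matching lower and upper bounds in every gap, with no restriction on sizes or distances.
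\end{abstract}

MSC-class: 35J25, 31B15, 74E30

\section{Introduction}

This paper studies the concentration of stress between stiff inclusions of very different sizes. Lim and Yun \cite{LY2} discovered that a fiber of small radius $r$, lying at distance $\ep$ from two fibers of unit size, changes the order of the shear stress from $\ep^{-1/2}$ to $(r\ep)^{-1/2}$, and that a small lump on one of the fibers has the same effect. We show that for $N$ fibers of sizes $r_1\ge\dots\ge r_N\ge\ep$, arranged in any way with gaps at least $\ep$, the largest possible stress has the order
\begin{equation}\label{plane}
\frac{r_2}{\ep}\,\min\Big\{\sqrt{\frac{r_3}{r_2}},\ \dots,\ \sqrt{\frac{r_N}{r_{N-1}}},\ \sqrt{\frac{\ep}{r_N}}\Big\},
\end{equation}
and we find the corresponding law in every dimension.

Under anti-plane shear the stress is the gradient of a solution of the perfect conductivity problem. For two inclusions at distance $\ep$ its blow-up rate is $\ep^{-1/2}$ if $n=2$ \cite{AKL,AKLLL,Y}, $(\ep|\log\ep|)^{-1}$ if $n=3$, and $\ep^{-1}$ if $n\ge4$ \cite{BLY}. Asymptotic formulas are given in \cite{KLY,LLY}. The dependence on the radii of two disks or balls is studied in \cite{AKLLL,DFL,LYu,LY}. Bao, Li and Yin \cite{BLY2} obtained the same rates as upper bounds for many inclusions, with constants that depend in an unspecified way on the size of the smallest one. See also Gorb \cite{G}, and Yun \cite{Y3} for two infinite rows of equal disks. To our knowledge, \cite{LY2} remains the closest result on the interaction of several inclusions of different scales. It treats three planar inclusions.

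Let $D_1,\dots,D_N\subset\RR^n$, $N\ge2$, be bounded domains with $C^2$ boundaries, and put
$$r_k=\tfrac12\diam D_k,\qquad d_{ij}=\dist(D_i,D_j),\qquad K=\ov{D_1}\cup\dots\cup\ov{D_N}.$$
The inclusions may overlap, so lumps are allowed. The components of $K$ are called \emph{conductors}. Given an entire harmonic function $H$, let $u$ be the continuous solution of
\begin{equation}\label{eq}
\begin{cases}
\Delta u=0&\text{in }\RR^n\setminus K,\\
u-H=O(|x|^{1-n})&\text{as }|x|\to\infty,\\
u=U_k\ \text{(constant)}&\text{on }\ov{D_k},\quad k=1,\dots,N,\\
\int_{\p E}\p_\nu u\,dS=0&\text{for each conductor }E.
\end{cases}
\end{equation}
We normalize $H$ so that $|\nabla H|\le1$ within distance $10N\max r_k$ of $K$.

Fix $\Lambda\ge4$. We always assume that each point of $\ov{D_k}$ lies in a closed ball of radius $r_k/\Lambda$ contained in $\ov{D_k}$. We call $D_k$ an \emph{oval} if it is convex and its principal curvatures lie in $[1/(\Lambda r_k),\Lambda/r_k]$. By Blaschke's rolling theorem, an oval satisfies the standing assumption, and it lies in the tangent ball of radius $\Lambda r_k$ at each of its boundary points. The positive constants $c$, $C$, and those implied by $\lesssim$, $\simeq$ and $O(\cdot)$ in our estimates, depend only on $n$, $N$ and $\Lambda$.

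The results are expressed by the thin-gap conductance, which goes back to Keller \cite{K}:
$$g(s,d)=\int_0^s\frac{t^{n-2}\,dt}{d+t^2/s}.\qquad\text{For } d\le s,\quad
g(s,d)\simeq\begin{cases}\sqrt{s/d},&n=2,\\ s\log(2s/d),&n=3,\\ s^{n-2},&n\ge4.\end{cases}$$
We consider three situations:
\begin{itemize}
\item[(I)] any number of inclusions in arbitrary position;
\item[(II)] two large inclusions and a small one, which is either free or a lump;
\item[(III)] any number of inclusions with a common axis of symmetry.
\end{itemize}
In Case (I), let $r_1\ge\dots\ge r_N\ge r_{N+1}:=\ep>0$ and define
$$\Mc=\frac{r_2^{\,n-1}}{\ep\,\sum_{k=2}^Ng(r_k,r_{k+1})}.$$
For $n=2$ this is comparable to \eqref{plane}.

\begin{thm}[Case I: upper bound]\label{thm:up}
If distinct conductors are at least $\ep$ apart, then
$$\|\nabla(u-H)\|_{L^\infty(\RR^n)}\le C\Mc .$$
\end{thm}

No convexity or symmetry is assumed here. Inclusions smaller than $\ep$ are covered by Remark \ref{rem}.

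\begin{thm}[Case I: lower bound]\label{thm:low}
Let the $D_k$ be ovals with $D_1\subset\{x_1<0\}$ and $D_2,\dots,D_N\subset\{x_1>0\}$. Suppose that
$$d_{1k}\ge r_{k+1}/\Lambda\ \ (2\le k\le N),\qquad d_{1N}\le\Lambda\ep,\qquad d_{k,k+1}\le\Lambda\ep\ \ (2\le k<N).$$
Then, for $H=x_1$, we have $\max_k(U_k-U_1)\ge c\,\ep\Mc$ and $\|\nabla u\|_{L^\infty}\ge c\Mc$.
\end{thm}

Any given ovals can be translated into such a position. Put them in the order $D_1,D_N,\dots,D_2$, with the leftmost point of each obtained from the rightmost point of the preceding one by a shift $\ep$ in the $x_1$-direction. Thus Theorem \ref{thm:up} is optimal for all $n$, $N$, $r_1,\dots,r_N$ and $\ep$, and for all oval shapes. Optimizing the intermediate sizes gives the following laws.

\begin{cor}\label{cor:N}
Let $N\ge3$, $r_2=R$ and $r_N=r\ge\ep$. The supremum of $\|\nabla(u-H)\|_{L^\infty}$ over all normalized $H$ and all configurations with gaps at least $\ep$ is comparable to
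$$\frac{R}{\sqrt{r\ep}+\ep\,(R/r)^{1/(2N-4)}}\ \ (n=2),\qquad
\frac{R^2/\ep}{r\,L(r/\ep)+R\,L_{N-2}(R/r)}\ \ (n=3),$$
and to $R/\ep$ for $n\ge4$. Here $L(t)=1+\log t$ and $L_m$ is its $m$-th iterate.
\end{cor}

\subsubsection*{The leading term for three inclusions}

Case (II) is the situation of \cite{LY2}, except that we number the inclusions by size. Let $n=2$ or $3$, and let $D_1,D_2,D_3$ be ovals. Write $R=r_2$, $r=r_3$ and $\ep_i=d_{i3}$, and assume
\begin{equation}\label{three}
r\le R\le r_1\le\Lambda R,\qquad d_{12}\ge r/\Lambda,\qquad 0<\ep_1\le r,\qquad 0\le\ep_2\le r .
\end{equation}
If $\ep_2=0$, then $D_3$ is a lump on $D_2$. Let $\Cc(D_i,D_j)$ be the capacitance of the pair $D_i,D_j$ alone, as defined in Subsection \ref{sub:pot}. Put
$$\Rc_0=\Cc(D_1,D_2)^{-1},\qquad \Rc_i=\Cc(D_i,D_3)^{-1},\qquad \eta=r^{n-2}(\Rc_0+\Rc_1+\Rc_2),$$
with $\Rc_2=0$ for a lump. By Lemma \ref{lem:cap}, $\Rc_0\simeq1/g(R,r)$ and $\Rc_i\simeq1/g(r,\ep_i)$. So $\eta$ is small exactly when $\ep_i\ll r\ll R$. Let $V_0$ be the value that $U_2-U_1$ takes when $D_3$ is absent, and let $t_1=U_3-U_1$, $t_2=U_2-U_3$.

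\begin{thm}[Case II]\label{thm:three}
Assume \eqref{three} and $\eta\le c$. Then
\begin{equation}\label{asym}
t_i=\frac{\Rc_i}{\Rc_0+\Rc_1+\Rc_2}\Big(V_0+O\big(\eta(|V_0|+r)\big)\Big),\qquad i=1,2 .
\end{equation}
If moreover $H=x_1$, $D_1\subset\{x_1<0\}$ and $D_2\subset\{x_1>0\}$, then $V_0\simeq R^{n-1}/g(R,r)\ge r$. In this case, whenever $\ep_i>0$,
$$\|\nabla u\|_{L^\infty(B_{r/(16\Lambda)}(y_i))}\simeq t_i/\ep_i,$$
where $y_i$ is the point of $\ov{D_3}$ nearest to $D_i$.
\end{thm}

\begin{cor}\label{cor:disk}
In Theorem \ref{thm:three}, let $n=2$ and $H=x_1$. Let the inclusions be disks, with $D_1$ and $D_2$ centered on the $x_1$-axis in this order. With $r_*=r_1r_2/(r_1+r_2)$,
\begin{equation}\label{disks}
t_i=\frac{2\sqrt2\;r_*\sqrt{\ep_i/r}}{1+\sqrt{r_*/(r\,d_{12})}\,(\sqrt{\ep_1}+\sqrt{\ep_2})}
\Big(1+O\Big(\sqrt{\frac rR}+\sqrt{\frac{\ep_1+\ep_2}{r}}\Big)\Big).
\end{equation}
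\end{cor}

The numerator of \eqref{disks} is the rate of \cite{LY2}, now with its exact constant. Since $d_{12}\simeq r$, the lower bound of \cite{LY2} holds uniformly if and only if $\ep_1+\ep_2\lesssim r^2/R$. It is therefore valid when the gaps tend to zero first, but not in the whole range $\ep_i\ll r\ll R$. For example, it fails for $R=1$ and $\ep_1=\ep_2=r^{3/2}\to0$.

\subsubsection*{Every gap of a chain}

In Case (III) the $D_k$ are ovals with disjoint closures, invariant under all orthogonal maps that fix the $x_1$-axis pointwise. They are now numbered from left to right. Let $h_k$ be the largest distance from the axis attained on $\ov{D_k}$; for a ball it is the radius. We rank the inclusions by this height, breaking ties in any fixed way.

A pair $i<j$ is \emph{visible} if every inclusion between them is lower than both. For such a pair, $l\in\{i,j\}$ denotes the lower member and, if $j>i+1$, $m$ denotes the highest inclusion in between. Then $(i,m)$ and $(m,j)$ are visible. By induction on $j-i$ we define
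$$G_{ij}=g(h_l,d_{ij})+S_{ij},\qquad S_{i,i+1}=0,\qquad S_{ij}=\big(G_{im}^{-1}+G_{mj}^{-1}\big)^{-1}.$$
Next we define numbers $J_m$, from the highest inclusion downwards. If $D_m$ has no higher inclusion on one of its two sides, let $J_m=h_m^{n-1}$. Otherwise its nearest higher inclusions on the two sides form a visible pair $(i,j)$, and we let $J_m=J_lS_{ij}/G_{ij}$.

\begin{thm}[Case III]\label{thm:chain}
Let $n\ge2$ and $H=x_1$. For all sizes and distances, and every visible pair,
$$U_j-U_i\simeq J_l/G_{ij}.$$
At every point of the axis between $D_k$ and $D_{k+1}$ we have $\p_1u\simeq E_k:=(U_{k+1}-U_k)/d_{k,k+1}$. Moreover, $\|\nabla u\|_{L^\infty}\simeq1+\max_kE_k$.
\end{thm}

The $G_{ij}$ and $J_m$ are conductances and currents of a series--parallel circuit. Network approximations for closely packed inclusions were developed by Berlyand and Kolpakov \cite{BK}, among others. The circuit above needs no close packing. It also joins inclusions that are not neighbors, and such a link is what produces the denominator in \eqref{disks}.

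We do not determine how the constants depend on $N$. Our lower bounds are for ovals, whereas \cite{LY2} requires convexity only near the gaps.

Section 2 collects the tools. Cases (I), (II) and (III) are treated in Sections 3, 4 and 5, respectively.

\section{Preliminary}

We use without comment that $g(s,d)$ increases in $s$ and decreases in $d$, that $d\,g(s,d)$ increases in $d$, and that $g$ changes by a bounded factor when $s$ or $d$ does. Also,
\begin{equation}\label{g}
\frac{s^{n-1}}{(n-1)(d+s)}\le g(s,d)\le\frac{s^{n-1}}d .
\end{equation}

\subsection{A barrier}

\begin{lem}\label{lem:bar}
Let $F$ be a union of some of the $\ov{D_k}$. Let $f$ be continuous on $\RR^n$ and harmonic off $F$.
\begin{itemize}
\item[(i)] Let $y\in\ov{D_i}\subset F$, $0<s\le r_i$, $\sigma\ge0$ and $f_0\in\RR$. Suppose that $|f-f_0|\le As$ on $B_s(y)$ and $|f-f_0|\le A(\dist(\cdot,D_i)+\sigma)$ on $F\cap B_s(y)$. Then $|f(x)-f_0|\le CA(|x-y|+\sigma)$ in $B_s(y)$.
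\item[(ii)] Suppose that $f$ is constant on $F\cap B_s(x)$, and that $s\le r_k$ for the inclusions forming $F$. Then $|\nabla f|\le Cs^{-1}\osc_{B_s(x)}f$ in $B_{s/4}(x)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose a closed ball $B=\ov{B_a(z)}$ with $a=s/(4\Lambda)$ and $y\in B\subset\ov{D_i}$. The function $b(x)=a\big(1-(a/|x-z|)^{n-1}\big)_+$ is superharmonic off $B$, and $b\simeq\dist(\cdot,B)$ on $B_s(y)$. We have $\dist(x,D_i)\le\dist(x,B)\le|x-y|$, and $\dist(\cdot,B)\ge s/2$ on $\p B_s(y)$. The maximum principle in $B_s(y)\setminus F$ gives $|f-f_0|\le CAb+A\sigma$.

(ii) Let $x'\in B_{s/4}(x)\setminus F$ and $\delta=\dist(x',F)$. If $\delta\ge s/8$, use the interior gradient estimate. Otherwise apply (i), with radius $s/2$ and $\sigma=0$, at a point of $F$ nearest to $x'$. Then use the interior estimate in $B_\delta(x')$.
\end{proof}

\subsection{Potentials and potential differences}\label{sub:pot}

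Let $F$ be as in Lemma \ref{lem:bar}. Prescribe on $F$ a multiple of $H$ plus a locally constant function. These data have a unique continuous extension $v$ that is harmonic off $F$ and equals a constant plus $O(|x|^{1-n})$ at infinity. For $n=2$ it is the bounded solution of the Dirichlet problem. For $n\ge3$ the value at infinity is chosen to make the total flux vanish. We call such functions, and their linear combinations, \emph{potentials}. An example is $u-H$.

The value of $v$ at infinity is its mean over large spheres, so $v$ attains its extrema on $F$. By Lemma \ref{lem:bar}(ii), $v$ is Lipschitz. Its charge $\mu_v=-\Delta v$ is a measure on $\p F$ of total mass zero. The density of $\mu_v$ with respect to surface measure is bounded by a constant times the local Lipschitz constant of $v$. For bounded Lipschitz $\varphi$ with $\nabla\varphi\in L^2$, and for potentials $v$ and $v'$, Green's formula gives
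\begin{equation}\label{green}
\int\nabla v\cdot\nabla\varphi=\int\varphi\,d\mu_v,\qquad \int v'\,d\mu_v=\int v\,d\mu_{v'} .
\end{equation}
The last condition in \eqref{eq} means that $\mu_{u-H}$ gives mass zero to each conductor.

For disjoint unions $E$, $F$ of closed inclusions, let $v[E,F]$ be the potential that is $0$ on $E$, is $1$ on $F$, and is harmonic elsewhere. (We omit closure bars in this notation.) It minimizes the Dirichlet integral under these two constraints, and the minimum is the capacitance $\Cc(E,F)$. Its charge is nonpositive on $E$ and nonnegative on $F$, where it has mass $\Cc(E,F)$. If $E\cup F=K$ and $v=v[E,F]$, then $\int v\,d\mu_{u-H}=0$. Hence \eqref{green} yields Yun's identity \cite{Y}
\begin{equation}\label{yun}
\int u\,d\mu_v=\int H\,d\mu_v .
\end{equation}

\subsection{Two inclusions in $\RR^n$}

The following estimates are classical. We prove them in order to record their uniformity in the sizes.

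\begin{lem}\label{lem:cap}
Let $d_{ij}>0$, and let $y\in\ov{D_i}$, $y'\in\ov{D_j}$ realize this distance.
\begin{itemize}
\item[(i)] Let $s\le\min(r_i,r_j)$, and let $\varphi$ be Lipschitz with constant values $\varphi_i$, $\varphi_j$ on $D_i$, $D_j$. Then
$$\int_{B_{d_{ij}+2s}(y)}|\nabla\varphi|^2\ge c\,g(s,d_{ij})\,|\varphi_i-\varphi_j|^2 .$$
\item[(ii)] If $D_i$, $D_j$ are ovals and $0<d\le\min(d_{ij},r_j)$, then $\Cc(D_i,D_j)\le Cg(r_j,d)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take closed balls of radius $a=s/\Lambda$ in $\ov{D_i}$ and $\ov{D_j}$ containing $y$ and $y'$. Their distance is $|y-y'|$, so their centers lie on the line through $y$ and $y'$. The parallel segment joining the balls at distance $t<a$ from this line has length at most $d_{ij}+2t^2/a$. Apply the Cauchy--Schwarz inequality on each segment and integrate.

(ii) Choose coordinates $(\xi_1,\xi')$ such that $D_i\subset\{\xi_1<0\}$ and $D_j$ lies in the ball $B$ with radius $a=\Lambda r_j$ and center $(a+d_{ij},0)$. With $\delta=\dist(\xi,B)$, take $\varphi=(1-\delta/a)_+\,\xi_1^+/(\xi_1^++\delta)$. On its support, $|\nabla\varphi|\lesssim(\xi_1+\delta)^{-1}+a^{-1}$ and $\xi_1+\delta\gtrsim\xi_1+d+|\xi'|^2/a$. Integrating first in $\xi_1$, we get $\int|\nabla\varphi|^2\lesssim g(r_j,d)+r_j^{n-2}\lesssim g(r_j,d)$.
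\end{proof}

\section{Inclusions in arbitrary position}

In this section $r_1\ge\dots\ge r_N$ and $R=r_2$.

\subsection{Proof of Theorem \ref{thm:low}}

Let $F=\ov{D_2}\cup\dots\cup\ov{D_N}$, $v=v[D_1,F]$ and $\mu=\mu_v$. As in \cite{LY2}, we use \eqref{yun} and the fact that $x_1\,d\mu\ge0$. This gives
\begin{equation}\label{low1}
\Cc(D_1,F)\max_k(U_k-U_1)\ge\int(u-U_1)\,d\mu=\int x_1\,d\mu\ge\int_Fx_1\,d\mu .
\end{equation}
The competitor $\max_kv[D_1,D_k]$ and Lemma \ref{lem:cap}(ii) show that
\begin{equation}\label{low2}
\Cc(D_1,F)\le\sum_{k=2}^N\Cc(D_1,D_k)\le C\sum_{k=2}^Ng(r_k,r_{k+1}).
\end{equation}

We claim that $\int_Fx_1\,d\mu\ge cR^{n-1}$. Put the origin where the shortest segment from $D_1$ to $D_N$ meets $\{x_1=0\}$, and write $B_T^+=B_T\cap\{x_1>0\}$. For some $T\simeq R$ we have $F\subset\ov{B_T^+}$. We may also assume that $\ov{D_1}\cap B_T$ and $\ov{D_2}$ contain balls $B'$ and $B''$ of radius $R/(2\Lambda)$ on which $|x_1|\ge R/(2\Lambda)$.

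The function $\phi=1-v$ is nonnegative, is superharmonic off $\ov{B_T^+}$, and equals $1$ on $B'$. The mean value inequality along a chain of balls gives $\phi\ge c$ on $\p B_{2T}$. In $B_{2T}^+$ write $\phi=\phi_0-\mathcal G\mu$, where $\mathcal G$ is the Green operator and $\phi_0$ is harmonic with the boundary values of $\phi$. By the maximum principle, $\phi_0\ge cx_1/(2T)$ and $\mathcal G1\le x_1(2T-x_1)/2\le Tx_1$. Since $\phi=0$ on $B''$,
$$cR^n\le\int_{B''}\phi_0=\int_{B''}\mathcal G\mu\le\int_{B_{2T}^+}\mathcal G1\,d\mu\le T\int_Fx_1\,d\mu .$$
This proves the claim.

By \eqref{low1} and \eqref{low2}, $\max_k(U_k-U_1)\ge c\ep\Mc$. Consecutive members of the chain $D_1,D_N,\dots,D_2$ are at most $\Lambda\ep$ apart. Hence $|\nabla u|\ge c\Mc$ somewhere on one of the shortest segments joining them. \qed

\subsection{Properties of the modulus of continuity}

For the upper bound we follow the quantity
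$$\omega(\sigma)=\sigma+\sup_{|x-y|\le\sigma}|(u-H)(x)-(u-H)(y)|$$
through the scales $r_1,r_2,\dots$. It is increasing, and $\omega(m\sigma)\le m\omega(\sigma)$ for positive integers $m$. If $y\in K$ and $|x-y|\le10Nr_1$, then $|u(x)-u(y)|\le\omega(|x-y|)$. Conversely, $(u-H)(\cdot+e)-(u-H)$ is harmonic off $K\cup(K-e)$ and vanishes at infinity. So the maximum principle gives
\begin{equation}\label{transl}
\omega(\sigma)\le2\sigma+\sup\{|u(x)-u(y)|:\ y\in K,\ |x-y|\le\sigma\},\qquad \sigma\le r_1 .
\end{equation}

Let $K_k=\ov{D_1}\cup\dots\cup\ov{D_k}$, $K_0=\emptyset$ and $u_0=H$. For $k\ge1$, let $u_k-H$ be the potential that equals $u-H$ on $K_k$ and is harmonic off $K_k$.

\begin{lem}\label{lem:remove}
For $0\le k\le N$ we have $\displaystyle\osc_{\RR^n}(u-u_k)\le\sum_{j>k}\osc_{D_j}u_k$.
\end{lem}

\begin{proof}
The potential $v=u-u_k$ vanishes on $K_k$. So the compact set $v(K)$ has measure at most the right side. If the lemma fails, the range of $v$ contains an interval $[a,b]$, $a<b$, disjoint from $v(K)$.

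Let $\varphi=\min(\max(v,a),b)-\min(\max(0,a),b)$. This function is constant on each conductor, and it is zero on those that meet $K_k$. Every other conductor has $\mu_v$-mass zero. Hence $\int|\nabla\varphi|^2=\int\varphi\,d\mu_v=0$. But $\varphi$ is not constant, a contradiction.
\end{proof}

The next lemma says that at scale $\sigma$ only the inclusions larger than $\sigma$ matter.

\begin{lem}\label{lem:step}
Let $1\le k\le N$ and $0<\sigma\le s\le r_k$, and suppose that $r_j\le\sigma$ for $k<j\le N$. Then
$$\frac{\omega(\sigma)}\sigma\le CA,\qquad\text{where }A=\frac{\omega(s)}s+\max_{i,j\le k,\ d_{ij}\le s}\frac{|U_i-U_j|}{d_{ij}+\sigma}.$$
\end{lem}

\begin{proof}
Since $\omega$ is increasing, we may assume that $\sigma/s$ is smaller than a constant of our choice. In particular, let $\sigma\le s/8$. Put $\Theta=\sup|u-u_k|<\infty$ and $A'=A+\Theta/s$. We claim that
\begin{equation}\label{uk}
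|u_k(x)-u_k(x')|\le C_1A'\sigma\qquad\text{if }x'\in K,\ |x-x'|\le2\sigma .
\end{equation}

Let $\delta=\dist(x',K_k)$. If $\delta>s/2$, then $u_k$ is harmonic in $B_{s/2}(x')$ and $|u_k-u(x')|\le A's$ there. The interior gradient estimate gives \eqref{uk}.

If $\delta\le s/2$, let $y\in\ov{D_i}$, $i\le k$, be a point of $K_k$ nearest to $x'$. On $B_s(y)$ we have $|u_k-U_i|\le A's$. On $K_k\cap B_s(y)$ we have $|u_k-U_i|\le A(\dist(\cdot,D_i)+\sigma)$. Lemma \ref{lem:bar}(i) gives
$$|u_k-U_i|\le CA'(|\cdot-y|+\sigma)\quad\text{in }B_s(y).$$
For $\delta\le4\sigma$ this implies \eqref{uk} directly. For $\delta>4\sigma$ it implies $|\nabla u_k|\le CA'$ in $B_{\delta/2}(x')$, and \eqref{uk} follows again.

By \eqref{uk} and Lemma \ref{lem:remove}, $\Theta\le NC_1(A+\Theta/s)\sigma$. If $\sigma\le s/(2NC_1)$, we conclude that $\Theta\le2NC_1A\sigma$ and $A'\le2A$. So \eqref{uk} holds for $u$ with right side $CA\sigma$. Since $A\ge1$, the lemma follows from \eqref{transl}.
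\end{proof}

Lemma \ref{lem:remove} with $k=0$, followed by Lemma \ref{lem:step} with $k=1$, gives
\begin{equation}\label{start}
\omega(r_1)\le Cr_1,\qquad \omega(R)\le CR .
\end{equation}
We show next that no gap carries a current larger than $CR^{n-1}$. For inclusions of a single scale, a bound of this type was obtained in \cite{BLY2} from the capacitance matrix. We use instead a cut-off that is flat across the inclusions, in the spirit of Schramm's transboundary extremal length \cite{S}.

\begin{lem}\label{lem:flux}
If $0<d_{ij}\le s\le\min(r_i,r_j)$, then $g(s,d_{ij})\,|U_i-U_j|\le CR^{n-1}$.
\end{lem}

\begin{proof}
Note that $s\le R$, because $i\ne j$. Let $y$ be as in Lemma \ref{lem:cap} and let $B=B_{(2N+2)R}(y)$. The values of $|x-y|$ on $\ov{D_2}\cup\dots\cup\ov{D_N}$ form a set of measure at most $(2N-2)R$. So there is a Lipschitz function $0\le\chi\le1$ of $|x-y|$ such that $\chi=1$ on $B_{3R}(y)$, $\chi=0$ off $B$, $|\nabla\chi|\le1/R$, and $\chi$ is constant on each $D_k$ with $k\ge2$.

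Let $a=U_1$ if $\ov{D_1}$ meets $B$, and $a=u(y)$ otherwise. By \eqref{start}, $|u-a|\le CR$ on $B$. If $\Phi$ is Lipschitz and $\Phi(a)=0$, then $\chi^2\Phi(u)$ is constant on every conductor. Hence $\int\nabla u\cdot\nabla(\chi^2\Phi(u))=0$, and
$$\int\chi^2\Phi'(u)|\nabla u|^2\le2\sup_B|\Phi(u)|\ \|\nabla\chi\|_2\,\|\chi\nabla u\|_2 .$$
The choice $\Phi(t)=t-a$ gives $\|\chi\nabla u\|_2\le CR^{n/2}$. Now let $\Phi'$ be the indicator function of the interval between $U_i$ and $U_j$. We obtain
$$\int_{B_{3R}(y)}|\nabla\Phi(u)|^2\le CR^{n-1}|U_i-U_j| .$$
By Lemma \ref{lem:cap}(i), the left side is at least $c\,g(s,d_{ij})|U_i-U_j|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:up} and Corollary \ref{cor:N}}

Let $2\le k\le N$. We apply Lemma \ref{lem:step} with $s=r_k$ and $\sigma=r_{k+1}$. By \eqref{start} and \eqref{g},
$$\frac{\omega(s)}s\le C\frac Rs\le C\frac{R^{n-1}}{s^{n-1}}\le\frac{CR^{n-1}}{\sigma g(s,\sigma)} .$$
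For $i,j\le k$ with $0<d_{ij}\le s$, Lemma \ref{lem:flux} gives
$$\frac{|U_i-U_j|}{d_{ij}+\sigma}\le\frac{CR^{n-1}}{(d_{ij}+\sigma)\,g(s,d_{ij}+\sigma)}\le\frac{CR^{n-1}}{\sigma g(s,\sigma)} .$$
Therefore $\omega(\ep)\le\omega(r_{k+1})\le CR^{n-1}/g(r_k,r_{k+1})$ for each $k$. Choosing the best $k$, we get $\omega(\ep)\le C\ep\Mc$.

Finally, apply Lemma \ref{lem:step} with $k=N$ and $s=\ep$. If $d_{ij}\le\ep$, then either $U_i=U_j$ or $d_{ij}=\ep$. So $A\le2\omega(\ep)/\ep\le C\Mc$. Letting $\sigma\to0$ proves Theorem \ref{thm:up}. \qed

\begin{rem}\label{rem}\rm
Suppose instead that $r_j\ge\ep>r_{j+1}$ for some $2\le j<N$. Then Theorem \ref{thm:up} holds with $\Mc$ formed from $r_1,\dots,r_j,\ep$ only. The bound on $\omega(\ep)$ is proved as above, and one then applies Lemma \ref{lem:step} for $k=j,\dots,N$ with $s=\min(r_k,\ep)$. Similarly, applying that lemma for $k=1,\dots,N$ with $s=r_k$ shows that every configuration satisfies
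\begin{equation}\label{lip}
\|\nabla(u-H)\|_{L^\infty}\le C\Big(1+\max_{d_{ij}>0}\frac{|U_i-U_j|}{d_{ij}}\Big).
\end{equation}
\end{rem}

For Corollary \ref{cor:N} we must minimize $\sum_{k=2}^{N-1}g(r_k,r_{k+1})$ up to constants, and we may take $R=1$. For $n\ge4$ the first term dominates. For $n=2$ the minimum has order $r^{-1/(2N-4)}$, by the inequality of arithmetic and geometric means.

For $n=3$ the sum is comparable to $M=\max_{2\le k<N}r_kL(r_k/r_{k+1})\ge1$. The numbers $y_k=M/r_k$ satisfy $L(y_{k+1})=L(r_k/r_{k+1})+\log y_k\le2y_k$. Since $L(\lambda t)\le\lambda L(t)$ for $\lambda,t\ge1$, we get $L_{N-2}(1/r)\le L_{N-2}(y_N)\le2^{N-2}M$. Conversely, the choice $1/r_k=L_{N-k}(1/r)$ for $3\le k\le N$ gives $M=L_{N-2}(1/r)$. \qed

\section{Two large inclusions and a small one}

We assume \eqref{three} with $\eta$ small. Then $r/\Lambda\le d_{12}\le4r$, and no open ball of radius $r/(2\Lambda)$ meets both $\ov{D_1}$ and $\ov{D_2}$.

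\subsection{Properties of the charges}

Let $i\in\{1,2\}$ with $\ep_i>0$. Put $v_i=v[D_i,K\setminus\ov{D_i}]$, $\mu_i=\mu_{v_i}$ and $c_{ij}=\mu_i(\ov{D_j})$.

\begin{lem}\label{lem:cij}
Let $\{i,j,k\}=\{1,2,3\}$. Then $c_{ij}=\Cc(D_i,D_j)+O(r^{n-2})$ and $\mu_i(\ov{D_j}\cap\ov{D_k})=O(r^{n-2})$.
\end{lem}

\begin{proof}
Let $v=v[D_i,D_j]$. By \eqref{green},
$$\Cc(D_i,D_j)=\int v_i\,d\mu_v=\int v\,d\mu_i=c_{ij}+\int_{\ov{D_k}\setminus\ov{D_j}}v\,d\mu_i .$$
Since $v\,d\mu_i\ge0$, both assertions follow once we show $\int_{\ov{D_k}}v\,d\mu_i\le Cr^{n-2}$.

For $y\in\p D_k$ let $\delta=\min(\dist(y,D_i),r)$. By Lemma \ref{lem:bar}(ii), the density of $\mu_i$ at $y$ is at most $C/\delta$. Also $v(y)\le C\delta/r$. This is trivial if $\delta\ge r/(4\Lambda)$. Otherwise, consider the ball of radius $r/(2\Lambda)$ about the point of $\ov{D_i}$ nearest to $y$. It meets $\ov{D_i}$ and $\ov{D_k}$, so it misses $\ov{D_j}$, and Lemma \ref{lem:bar}(i) applies. Thus $v\,d\mu_i$ has density at most $C/r$ on $\p D_k$. Fix $p\in D_3$. The part of $\p D_k$ in $\ov{B_{4r}(p)}$ contributes $O(r^{n-2})$, which settles the case $k=3$.

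If $j=3$, take $0\le\chi\le1$ with $\chi=0$ on $B_{3r}(p)$, $\chi=1$ off $B_{4r}(p)$ and $|\nabla\chi|\le1/r$. Since $\chi v_i=0$ on the support of $\mu_v$, \eqref{green} gives
$$\int\chi v\,d\mu_i=\int\nabla\chi\cdot(v\nabla v_i-v_i\nabla v).$$
A ball of radius $r/(2\Lambda)$ centered in the support of $\nabla\chi$ meets at most one inclusion. So both gradients are $O(1/r)$ there, by Lemma \ref{lem:bar}(ii), and the integral is $O(r^{n-2})$.
\end{proof}

Let $W$ be the potential that equals $H$ on $K$, and let $\beta=\mu_W$. Up to a constant, $H-W$ is the function $H^c$ of \cite{LY2}.

\begin{lem}\label{lem:beta}
We have $|\beta|(\ov{D_3})\le Cr^{n-1}$.
\end{lem}

\begin{proof}
The function $H-W$ vanishes on $K$. Since $\osc W=\osc_KH\le CR$, it is $O(R)$ within distance $R$ of $K$. Apply Lemma \ref{lem:bar}(i) with $s=R$ and $\sigma=0$ at the point of $\ov{D_1}$ nearest to $D_3$. It gives $|H-W|\le Cr$ within distance $r$ of $D_3$. By Lemma \ref{lem:bar}(ii), $|\nabla W|\le C$ near $\ov{D_3}$.
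\end{proof}

\subsection{Proof of Theorem \ref{thm:three} and Corollary \ref{cor:disk}}

For $v=v[E,F]$, \eqref{green} gives $\int H\,d\mu_v=\int W\,d\mu_v=\int(v-1)\,d\beta$. Take first $v=v[D_1,D_2]$. By \eqref{yun} for the problem without $D_3$, and by Lemma \ref{lem:beta},
$$Q:=V_0/\Rc_0=-\beta(\ov{D_1})+O(r^{n-1}).$$
Taking $v=v_i$ instead, we get $\int u\,d\mu_i=-\beta(\ov{D_i})$.

If $D_3$ is a lump, then $t_2=0$ and $t_1\,\mu_1(\ov{D_2}\cup\ov{D_3})=Q+O(r^{n-1})$. By Lemma \ref{lem:cij}, $\mu_1(\ov{D_2}\cup\ov{D_3})=(\Rc_0^{-1}+\Rc_1^{-1})(1+O(\eta))$. Since $r^{n-1}\Rc_0\le\eta r$, this gives \eqref{asym}.

Now let $\ep_2>0$. By \eqref{green}, $c_{12}=-\int v_2\,d\mu_1=c_{21}$. Put $c_0=c_{12}$ and $c_i=c_{i3}$. Lemma \ref{lem:cij} says that $c_j^{-1}=\Rc_j(1+O(\eta))$ for $j=0,1,2$. As $\beta$ has total mass zero, the two identities for $\int u\,d\mu_i$ read
$$c_0(t_1+t_2)+c_it_i=Q+e_i,\qquad e_i=O(r^{n-1}),\quad i=1,2 .$$
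Solving them, we find
$$t_1=\frac{c_1^{-1}}{c_0^{-1}+c_1^{-1}+c_2^{-1}}\Big(\frac{Q+e_1}{c_0}+\frac{e_1-e_2}{c_2}\Big),$$
and symmetrically for $t_2$. Since $r^{n-1}/c_j\le C\eta r$, \eqref{asym} follows.

For the second part, apply Theorems \ref{thm:low} and \ref{thm:up} to the pair $D_1,D_2$ with $\ep=d_{12}$. They give $V_0\simeq R^{n-1}/g(R,r)$, and the last quantity is at least $r$ by \eqref{g}. Hence $t_j\simeq\Rc_jJ$, where $J=V_0/(\Rc_0+\Rc_1+\Rc_2)\gtrsim r^{n-1}$. Since $\Rc_i/\ep_i\gtrsim r^{1-n}$ and $\Rc_j\le r^{2-n}$, we have
$$t_i/\ep_i\gtrsim Jr^{1-n}\gtrsim1+(t_1+t_2)/r\gtrsim\omega(r)/r .$$
The last step is Lemma \ref{lem:step} with $k=2$, $s=R$ and $\sigma=r$, together with \eqref{start}.

The ball $B_{r/(2\Lambda)}(y_i)$ meets only $\ov{D_i}$ and $\ov{D_3}$. So Lemma \ref{lem:bar}(i) applies to $u$ at each point of $K\cap B_{r/(4\Lambda)}(y_i)$, with $s=r/(4\Lambda)$, $\sigma=0$ and $A=Ct_i/\ep_i$. With the interior gradient estimate this gives $|\nabla u|\le Ct_i/\ep_i$ in $B_{r/(16\Lambda)}(y_i)$. The reverse bound follows from the mean value theorem. \qed

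\medskip
For two disks of radii $a$, $b$ at distance $d$, the classical bipolar solution gives
$$\Cc^{-1}=\frac1{2\pi}\operatorname{arcosh}\Big(1+\frac da+\frac db+\frac{d^2}{2ab}\Big).$$
It also shows that $V_0$ is the distance between the two limit points of $D_1$ and $D_2$; see \cite[Section 2.2]{LY2}. Up to factors $1+O(\eta)$ we thus have
$$2\pi\Rc_0=\sqrt{2d_{12}/r_*},\qquad 2\pi\Rc_i=\sqrt{2\ep_i/r},\qquad V_0=2\sqrt{2r_*d_{12}} .$$
Substitution in \eqref{asym} proves Corollary \ref{cor:disk}. \qed

\section{Inclusions on a common axis}

In a chain with many scales, the linear system for the $U_k$ involves cancellations. We avoid them by working with the stream function, which is positive.

\subsection{Representation by the stream function}

We use meridian coordinates $z=(x,\rho)$, where $x=x_1$ and the \emph{height} $\rho$ is the distance from the axis. Let $\Omega$ be the part of the half-plane $\{\rho>0\}$ outside $K$. It is the region above the graph of a continuous function, so it is simply connected. Let $\Gamma_k$ be the profile of $\p D_k$, and let $\nu=(\nu_x,\nu_\rho)$ be its unit normal pointing into $\Omega$.

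The section of $D_k$ at height $\rho\le h_k$ has endpoints $a_k(\rho)\le b_k(\rho)$. We call $a_k=a_k(0)$ and $b_k=b_k(0)$ the \emph{tips}. Parametrize $\Gamma_k$ by the angle of its normal. Since its radius of curvature is comparable to $r_k$, we get $h_k\simeq r_k$ and
\begin{equation}\label{geo}
\begin{gathered}
a_k(\rho)-a_k\simeq b_k-b_k(\rho)\simeq\rho^2/h_k,\qquad \nu_\rho\simeq\rho/h_k\qquad(\rho\le h_k),\\
|a_k'(\rho)|+|b_k'(\rho)|\lesssim\rho/h_k,\qquad b_k(\rho)-a_k(\rho)\simeq h_k\qquad(\rho\le h_k/2).
\end{gathered}
\end{equation}

Define $\psi\in C^1(\ov\Omega)$ by $\psi_\rho=\rho^{n-2}u_x$ and $\psi_x=-\rho^{n-2}u_\rho$. By the flux conditions we may take $\psi=0$ on all of $\ov\Omega\cap\{\rho=0\}$. Then
\begin{equation}\label{psi}
\operatorname{div}(\rho^{2-n}\nabla\psi)=0\ \text{ in }\Omega,\qquad \p_\nu\psi=0\ \text{ on each }\Gamma_k .
\end{equation}
Put $w=(n-1)\rho^{1-n}\psi$. On the axis outside $K$ we have $w=u_x$. Integrating $\nabla(u-x)=O(|z|^{-n})$ along circular arcs from the axis shows that $w\to1$ at infinity. So $\psi>0$ on $\ov\Omega\cap\{\rho>0\}$, by the maximum principle and Hopf's lemma. Furthermore,
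\begin{equation}\label{w}
\operatorname{div}(\rho^n\nabla w)=0\ \text{ in }\Omega,\qquad \p_\nu w=-(n-1)\nu_\rho w/\rho\ \text{ on }\Gamma_k .
\end{equation}
Thus $w$ is an axially symmetric harmonic function in $\RR^{n+2}$. This is Weinstein's correspondence principle \cite{W}.

Let $\chi$ be Lipschitz with compact support in $\ov\Omega\cap\{\rho>0\}$. Testing \eqref{psi} with $\chi^2/\psi$, as in Moser \cite{M}, we get
\begin{equation}\label{log}
\int_\Omega\rho^{2-n}\chi^2|\nabla\log\psi|^2\le4\int_\Omega\rho^{2-n}|\nabla\chi|^2 .
\end{equation}

\subsection{Properties of $\psi$}

\begin{lem}\label{lem:har}
Let $s>0$.
\begin{itemize}
\item[(i)] Let $\lambda\ge1$. If $z,z'\in\ov\Omega$ have heights in $[s/\lambda,\lambda s]$ and $|x-x'|\le\lambda s$, then $\psi(z)\le C_\lambda\psi(z')$.
\item[(ii)] If $(x_0,s)\in\ov\Omega$, then $\psi\le C\psi(x_0,s)$ on $\ov\Omega\cap\{|x-x_0|\le s,\ \rho\le s\}$.
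\end{itemize}
\end{lem}

\begin{proof}
(i) First let $I\subset\ov\Omega$ be a segment of length at most $\rho_0/8$ that contains the point $z_0=(x_0,\rho_0)$. We use the Courant--Lebesgue argument. By \eqref{log}, there is a circle about $z_0$ of radius $t\in(\rho_0/8,\rho_0/4)$, transversal to $\p\Omega$, such that $|\nabla\log\psi|$ has integral at most $C$ over its part in $\Omega$. Let $\gamma$ be the component of that part containing $(x_0,\rho_0+t)$. Then $\sup_\gamma\psi\le C\inf_\gamma\psi$.

The curve $\gamma$ is a full circle or a crosscut of $\Omega$. It divides $\Omega$ into a bounded component $O$ and an unbounded one. The vertical ray above $(x_0,\rho_0+t)$ lies in the unbounded component. So the open segment from $z_0$ up to this point lies in $O$. Small upward translates of $I$ lie in $\Omega\setminus\gamma$ and meet that segment. Hence $I\subset\ov O$.

By the maximum principle and Hopf's lemma, $\psi\le\sup_\gamma\psi$ in $O$. Let $\kappa=\inf_\gamma\rho^{1-n}\psi$. The function $\psi-\kappa\rho^{n-1}$ solves the equation in \eqref{psi} and vanishes on the axis. Its $\nu$-derivative on the profiles is negative off the axis, so it has no local minimum there. Therefore $\psi\ge\kappa\rho^{n-1}$ in $O$, and $\sup_I\psi\le C\inf_I\psi$.

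Now join $z$ to $z'$ by two vertical segments and a horizontal one at height $C_0\lambda s$, with $C_0\ge2$. Suppose that the horizontal segment meets $D_k$. Then $h_k\ge C_0\lambda s$, and the section of $D_k$ at height $\lambda s$ lies between $x$ and $x'$. This contradicts \eqref{geo} if $C_0$ is large. So the path lies in $\ov\Omega$, and a bounded number of applications of the first step proves (i).

(ii) Choose $x_\pm$ with $s\le\pm(x_\pm-x_0)\le2s$, at distance at least $s/(8N)$ from all $2N$ tips. Consider the rectangle $[x_-,x_+]\times[0,s]$. By the maximum principle it suffices to bound $\psi$ on the parts of its top and vertical sides that lie in $\ov\Omega$.

The top is covered by (i). If $x_\pm\in(a_k,b_k)$ for some $k$, then $h_k\gtrsim s$. By \eqref{geo}, the points of $\ov\Omega$ on that side have height at least $cs$, so (i) applies again. Otherwise the slab $|x-x_\pm|<s/(8N)$ contains no inclusion. Harnack's inequality in $\RR^{n+2}$ then gives $w(x_\pm,\rho)\le Cw(x_\pm,s)$ for $\rho\le s$, and hence $\psi(x_\pm,\rho)\le C\psi(x_0,s)$.
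\end{proof}

The main step is to remove the restriction on $|x-x'|$ for points that can be joined horizontally.

\begin{lem}\label{lem:hor}
On every horizontal segment contained in $\ov\Omega\cap\{\rho>0\}$, of whatever length, $\max\psi\le C\min\psi$.
\end{lem}

\begin{proof}
It suffices to compare the values at the endpoints. Let $\rho_0$ be the height of the segment and $T$ its length. By Lemma \ref{lem:har}(i) we may assume $T\ge4\rho_0$. The same lemma compares the two points at height $T$ above the endpoints. So it is enough to show $w(x_0,\rho_0)\simeq w(x_0,T)$ for each endpoint $(x_0,\rho_0)$.

Take $x_0=0$, let $B_s=\{|z|<s\}$, and put
$$M(s)=s^{-n-2}\int_{\Omega\cap B_s}\rho^nw\,dz,\qquad 2\rho_0\le s\le T .$$
The part of $B_s\cap\{\rho>s/2\}$ on one side of $\{x=0\}$ lies in $\Omega$. Hence Lemma \ref{lem:har} gives
\begin{equation}\label{M}
M(s)\simeq w(0,s),\qquad \sup_{\Omega\cap B_s}\psi\le Cs^{n-1}M(s).
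\end{equation}
Let $\zeta=(s^2-|z|^2)/2$, so that $\operatorname{div}(\rho^n\nabla\zeta)=-(n+2)\rho^n$. Apply Green's formula to $w$ and $\zeta$ in $\Omega\cap B_s$. The axis contributes nothing, because $\rho^nw$ and $\rho^n\nabla w$ vanish there. Using \eqref{w}, we find for almost every $s$ that
\begin{equation}\label{mono}
s^{n+3}M'(s)=(n-1)\sum_k\int_{\Gamma_k\cap B_s}\psi\,\big(\rho\,z\cdot\nu-(n-1)\zeta\nu_\rho\big).
\end{equation}

Let $\theta(t)=\min(|t|,1/|t|)$, with $\theta(0)=0$. We claim that
\begin{equation}\label{err}
\int_{\Gamma_k\cap B_s}\big(\rho|z\cdot\nu|+\zeta\nu_\rho\big)\le Cs^3e_k(s),\qquad e_k(s)=\theta\Big(\frac{h_k}s\Big)+\theta\Big(\frac{a_k}s\Big)+\theta\Big(\frac{b_k}s\Big).
\end{equation}
If $s\ge h_k/2$, the integral is at most $Cs^2h_k$, which suffices. If $s<h_k/2$, then by \eqref{geo} the set $\Gamma_k\cap B_s$ lies on two arcs of length $O(s)$ issuing from the tips. On the arc from the tip $\tau$ we have $|x-\tau|\lesssim s^2/h_k$ and $\nu_\rho\lesssim s/h_k$. This arc meets $B_s$ only if $|\tau|\lesssim s$, and the integrand on it is at most $C(s|\tau|+s^3/h_k)$. This proves \eqref{err}.

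By \eqref{M}, \eqref{mono} and \eqref{err}, $|M'|/M\le C\sum_ke_k(s)/s$. Since $\int_0^\infty\theta(a/s)\,ds/s\le2$ for every $a$, we obtain $M(2\rho_0)\simeq M(T)$. Therefore $w(0,\rho_0)\simeq w(0,2\rho_0)\simeq w(0,T)$.
\end{proof}

Let $q_k$ be the value of $\psi$ at the highest point of $\Gamma_k$.

\begin{lem}\label{lem:ode}
For every visible pair $(i,j)$ there are numbers $\lambda,\lambda'\simeq1$ such that
$$q_l=\lambda q_m+\lambda'(U_j-U_i)\int_{h_m}^{h_l}\frac{\rho^{n-2}\,d\rho}{d_{ij}+\rho^2/h_l},$$
where $q_m=h_m=0$ if $j=i+1$.
\end{lem}

\begin{proof}
Write $d=d_{ij}$, $h=h_l$ and $V=U_j-U_i$. For $h_m\le\rho\le h$, the segment $I(\rho)=[b_i(\rho),a_j(\rho)]\times\{\rho\}$ lies in $\ov\Omega$. Its length is $\ell(\rho)\simeq d+\rho^2/h$. Let $P(\rho)$ be the mean of $\psi$ on it. By Lemma \ref{lem:hor}, $P(h)\simeq q_l$ and $P(h_m)\simeq q_m$.

We have $\int_{I(\rho)}\psi_\rho\,dx=\rho^{n-2}V$. If $\psi_\pm$ denote the values of $\psi$ at the right and left ends of $I(\rho)$, it follows that
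\begin{equation}\label{ode}
P'=\frac{\rho^{n-2}V}\ell+\alpha P,\qquad \alpha=\frac{a_j'(\psi_+-P)+|b_i'|(\psi_--P)}{\ell P}.
\end{equation}
Since $\ell'=a_j'+|b_i'|$, Lemma \ref{lem:hor} gives
$$|\alpha|\le C\,\frac{\ell'}\ell\,\min\Big(1,\int_{I(\rho)}|\nabla\log\psi|\,dx\Big).$$
The lemma follows by solving \eqref{ode}, once we show that $\int_{h_m}^h|\alpha|\,d\rho\le C$.

Put $\rho_1=4\max(d,h_m)$. Since $D_m$ lies between $D_i$ and $D_j$, we have $h_m\lesssim d$ and $\rho_1\simeq d$. On the part of $[h_m,h]$ where $\rho\le\rho_1$ we have $\ell\simeq d$. Where $\rho\ge h/8$ we have $\ell\simeq d+h$. So $\int\ell'/\ell\le C$ over each of these ranges.

Cover the rest by dyadic intervals $[t,2t]$ with $\rho_1\le t\le h/8$. The channel between $D_i$ and $D_j$ at heights $t/2<\rho<4t$ is a component of $\Omega\cap\{t/2<\rho<4t\}$, and its area is comparable to $t\ell(t)$. Apply \eqref{log} with a cut-off that depends only on $\rho$ in this channel and vanishes elsewhere. With the Cauchy--Schwarz inequality we get
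$$\int_t^{2t}\!\!\int_{I(\rho)}|\nabla\log\psi|\le C\sqrt{t\ell(t)}\,\sqrt{\ell(t)/t}=C\ell(t).$$
By \eqref{geo}, $\ell'/\ell\le C/t$ on $[t,2t]$. Hence $\int_t^{2t}|\alpha|\le C(d/t+t/h)$, and the sum over the dyadic values of $t$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:chain}}

We show by induction on $j-i$ that every visible pair satisfies $U_j>U_i$ and
\begin{equation}\label{ind}
q_l\simeq G_{ij}(U_j-U_i),\qquad q_m\simeq S_{ij}(U_j-U_i).
\end{equation}
For $j=i+1$ this is Lemma \ref{lem:ode}, because $q_l>0$.

For $j>i+1$, the induction hypothesis gives $U_m-U_i\simeq q_m/G_{im}$ and $U_j-U_m\simeq q_m/G_{mj}$. Adding these proves positivity and the second relation. By \eqref{g} and $h_m\lesssim d_{ij}$,
$$S_{ij}\gtrsim\frac{h_m^{n-1}}{d_{ij}}\ge\int_0^{h_m}\frac{\rho^{n-2}\,d\rho}{d_{ij}+\rho^2/h_l}.$$
So Lemma \ref{lem:ode} gives $q_l\simeq\big(S_{ij}+g(h_l,d_{ij})\big)(U_j-U_i)$, which is the first relation.

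If $D_m$ has no higher inclusion on one side, a horizontal ray from its highest point lies in $\ov\Omega$. Since $w\to1$ at infinity, Lemma \ref{lem:hor} gives $q_m\simeq h_m^{n-1}$. For every other $m$, \eqref{ind} gives $q_m\simeq q_lS_{ij}/G_{ij}$. Hence $q_m\simeq J_m$ for all $m$, and $U_j-U_i\simeq J_l/G_{ij}$.

For $x,x'\in(b_k,a_{k+1})$, Lemma \ref{lem:hor} gives $w(x,\rho)\simeq w(x',\rho)$. Letting $\rho\to0$, we see that $u_x(\cdot,0)$ is comparable on this interval to its mean $E_k$. Finally, $(U_j-U_i)/d_{ij}\le\max_kE_k$ for all $i<j$. The estimate of $\|\nabla u\|_{L^\infty}$ therefore follows from \eqref{lip} and the fact that $|\nabla u|\to1$ at infinity. \qed

\end{document}
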